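\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\SLtwo}{SL_2}
\DeclareMathOperator{\GLtwo}{GL_2}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A degree bound for the invariants\\ of the binary nonic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We simplify the proof, due to Brouwer and Popoviciu, that the binary
nonic has 92 basic invariants. We show by hand that there are at least
92, and that the verification that there are no more may stop at degree
38 instead of 66. One machine step remains, which we quote and have not
repeated: a rank computation in dimensions up to 4796, instead of 99074.
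\end{abstract}

\section{Introduction}
{\bf Invariants}\\[1pt]
Let $I$ be the algebra of $\SLtwo$-invariants of complex binary forms of
degree~9. It is finitely generated by Gordan (1868). Cr\"oni (2002)
counted its basic invariants up to degree 20. Brouwer \& Popoviciu (2010)
found one more, of degree 22, and proved that the resulting list of 92 is
complete. Their proof has two parts. A theorem of Dixmier (1985) excludes
basic invariants of degree above 66, and a large computation, needing
terabytes of disk space, deals with the degrees up to 66. Lercier \& Olive
(2017), who determined the covariants of the nonic, use the same bound 66
for the invariants. We know of no later simplification.

Here we prove, without a computer and without Dixmier's theorem, that at
least 92 basic invariants are needed and that none has degree above 42.
Once the counts in degrees 16 and 18 are known, the bound drops to 38.
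This removes all the expensive degrees from the computation.

The result falls short of a self-contained proof of the exact count. The
upper bounds in degrees 16 to 38, statement (C) in Section~\ref{basic},
still need a machine, and for them we rely on the first, small, part of
the computation of Brouwer \& Popoviciu. Nothing else from their paper is
assumed.

\medskip\noindent
{\bf Systems of parameters}\\[1pt]
The bound 66 comes from a system of parameters of degrees 4, 8, 10, 12,
12, 14, 16. We use only six parameters, of degrees 4, 4, 8, 8, 8, 12. The
quotient by these is a Gorenstein ring of dimension one. By duality a basic
invariant of high degree forces a zero divisor of low degree in this ring,
and there is no room for one.

Duality arguments of this kind are familiar from the study of equations of
projective varieties, cf.\ Green (1984). Obtaining parameters from the
dimensions of zero sets is Dixmier's method (see \cite{Han} for a recent
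account). We follow Dixmier and Brouwer \& Popoviciu in distinguishing cases
by the quadratic covariant $l$ and in transvecting with powers of $l$. Our
lower bounds in degrees 20 and 22 come from expanding near forms with a
cyclic symmetry, an idea used by Kac (1983) and by Dixmier, Erd\H{o}s \&
Nicolas (1987).

\medskip\noindent
{\bf Contents}\\[1pt]
Section~\ref{prelim} collects notation and classical facts.
Section~\ref{basic} states the theorem and reduces it to a lower bound, a
degree bound, and (C). The lower bound is proved in Section~\ref{lowersec}.
Section~\ref{boundsec} derives the degree bound from the existence of the
six parameters, which is established in Section~\ref{zeros}.

\section{Invariants, covariants and Poincar\'e series}\label{prelim}

Let $V_n$ be the space of binary forms of degree $n$, and write $f\in V_9$ as
$$f=\sum_{i=0}^9\binom9i a_ix^{9-i}y^i .$$
Let $I_m$ be the space of invariants of degree $m$. A monomial
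$\prod a_i^{m_i}$ that occurs in an element of $I_m$ satisfies
\begin{equation}\label{isobaric}
\textstyle\sum m_i=m,\qquad \sum i\,m_i=9m/2 .
\end{equation}
Two forms are {\em equivalent} if they lie in the same $\GLtwo$-orbit. A form
in $V_n$ is a {\em nullform} if it is zero or has a root of multiplicity
$>n/2$. By Hilbert \cite{Hi} these are the common zeros of the invariants of
positive degree.

The ring $I$ has dimension 7. It is factorial, since $\SLtwo$ is connected
and has no nontrivial characters. It is Cohen-Macaulay by \cite{HoRo}, and
hence Gorenstein (cf.~\cite{BH}). Its Poincar\'e series is a rational function
of degree $-10$ (\cite{Spr2}), and the Cayley-Sylvester formula (\cite{Spr})
gives
\begin{align*}
P(t)={}&1+2t^4+8t^8+5t^{10}+28t^{12}+27t^{14}+84t^{16}+99t^{18}+217t^{20}+\\
&273t^{22}+506t^{24}+647t^{26}+1066t^{28}+1367t^{30}+2082t^{32}+\\
&2649t^{34}+3811t^{36}+4796t^{38}+\cdots
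\end{align*}
A basis of $I_4$ consists of two non-proportional irreducible elements, and so
is a regular sequence. Therefore $\bar I=I/(I_4)$ has Poincar\'e series
\begin{equation}\label{Pbar}
(1-t^4)^2P(t)=1+5t^8+5t^{10}+14t^{12}+17t^{14}+36t^{16}+50t^{18}+\cdots
\end{equation}

The $p$-th transvectant of $g\in V_m$ and $g'\in V_n$ is
$$
(g,g')_p=\frac{(m-p)!\,(n-p)!}{m!\,n!}\sum_{i=0}^p(-1)^i\binom pi
\frac{\partial^pg}{\partial x^{p-i}\partial y^i}\,
\frac{\partial^pg'}{\partial x^i\partial y^{p-i}} .
$$
Two special cases, the first for $g\in V_p$, are
\begin{align}
(g,(y-\zeta x)^p)_p&=g(1,\zeta),\label{eval}\\
(f,x^{6-i}y^i)_6&=(-1)^i(a_{6-i}x^3+3a_{7-i}x^2y+3a_{8-i}xy^2+a_{9-i}y^3).
\label{six}
\end{align}
We use the following covariants, mostly named as in \cite{BP}:
\begin{gather*}
l=(f,f)_8,\qquad q=(f,f)_6,\qquad s=(f,f)_4,\qquad u=(f,f)_2,\\
k=(q,q)_4,\qquad r=(f,q)_6,\qquad h=(r,r)_2,
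\end{gather*}
and the invariants $j_4=(l,l)_2$ and $A_4=(q,q)_6$. We have
$$u(1,0)=2(a_0a_2-a_1^2),\qquad s(1,0)=2(a_0a_4-4a_1a_3+3a_2^2).$$
Further $l=2\sum l_jx^{2-j}y^j$ and $q=2\sum q_jx^{6-j}y^j$, where
\begin{align*}
l_0&=a_0a_8-8a_1a_7+28a_2a_6-56a_3a_5+35a_4^2,\\
l_1&=a_0a_9-7a_1a_8+20a_2a_7-28a_3a_6+14a_4a_5,\\
q_0&=a_0a_6-6a_1a_5+15a_2a_4-10a_3^2,\\
q_1&=3(a_0a_7-5a_1a_6+9a_2a_5-5a_3a_4),\\
q_2&=3(a_0a_8-3a_1a_7-2a_2a_6+19a_3a_5-15a_4^2),\\
q_3&=a_0a_9+3a_1a_8-30a_2a_7+62a_3a_6-36a_4a_5,
\end{align*}
and replacing each $a_i$ by $a_{9-i}$ turns $l_j$ into $l_{2-j}$ and $q_j$
into $q_{6-j}$. If we write $q=\sum\binom6j b_jx^{6-j}y^j$ instead, then
\begin{equation}\label{sextic}
\begin{aligned}
A_4&=2(b_0b_6-6b_1b_5+15b_2b_4-10b_3^2),\\
k(1,0)&=2(b_0b_4-4b_1b_3+3b_2^2).
\end{aligned}
\end{equation}
The sign $\doteq$ denotes equality up to a nonzero constant factor.

\section{The basic invariants}\label{basic}

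For $m>0$ put $J_m=\sum_{0<a<m}I_aI_{m-a}$. Every minimal set of homogeneous
generators of $I$ (a set of {\em basic invariants}) has
$d_m=\dim I_m/J_m$ members of degree $m$.

\begin{theorem}\label{main} {\rm (Brouwer \& Popoviciu \cite{BP})}
The binary nonic has $92$ basic invariants. More precisely, $d_m=n_m$ for all
$m>0$, where $n_m$ is given by the table
\begin{center}\begin{tabular}{c|ccccccccc}
$m$ & $4$ & $8$ & $10$ & $12$ & $14$ & $16$ & $18$ & $20$ & $22$ \\
\hline
$n_m$ & $2$ & $5$ & $5$ & $14$ & $17$ & $21$ & $25$ & $2$ & $1$
\end{tabular}\end{center}
and $n_m=0$ for all other $m$.
\end{theorem}

The following two propositions are proved by hand in
Sections~\ref{lowersec}--\ref{zeros}.

\begin{proposition}\label{lower}
We have $d_m\ge n_m$ for all $m$, with equality for $m\le14$.
\end{proposition}

\begin{proposition}\label{bound}
We have $d_m=0$ for $m>42$. If $d_{16}=21$ and $d_{18}=25$, then $d_m=0$ for
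$m>38$.
\end{proposition}

What is left to the machine is this statement.
\begin{itemize}
\item[(C)] {\em For $m=16,18,\ldots,38$ the space $J_m$ contains
$\dim I_m-n_m$ linearly independent elements.}
\end{itemize}
Indeed, (C) and Proposition~\ref{lower} give $d_m=n_m$ for $m\le38$. Then
Proposition~\ref{bound} gives $d_m=0$ for $m>38$, and Theorem~\ref{main}
follows.

\subsection{Remarks on the computation}

Statement (C) is certified by twelve nonsingular matrices, of orders
$$63,\ 74,\ 215,\ 272,\ 506,\ 647,\ 1066,\ 1367,\ 2082,\ 2649,\ 3811,\ 4796,$$
whose entries are values of products of invariants at integral forms. Since
only lower bounds on ranks are asked for, it is enough to work modulo a prime.

We have not produced these matrices. The computation in \cite[\S3]{BP} goes
up one degree at a time, and (C) is what it has established on finishing
degree 38. That stage depends neither on the later degrees nor on a system of
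parameters.

The full computation in \cite{BP} goes on to dimension
$\dim I_{66}=99074$, with matrices filling 16~GB. At one byte per entry the
largest matrix above takes 23~MB, and Gaussian elimination on it is cheaper by
a factor of about $(99074/4796)^3\approx8800$.

\section{Lower bounds}\label{lowersec}

Proposition~\ref{lower} is the combination of the next three lemmas. The first
is the classical count of Cayley and Sylvester.

\begin{lemma}\label{count}
We have $d_m=n_m$ for $m\le14$, and $d_{16}\ge21$, $d_{18}\ge25$. If both
inequalities are equalities, then a minimal set of homogeneous generators of
$\bar I$ satisfies no relation of degree at most $18$.
\end{lemma}
\begin{proof}
For $m>4$ the rings $I$ and $\bar I$ need the same number of generators of
degree $m$. By \eqref{Pbar} the only products of generators of $\bar I$ of
degree at most 18 are 15 products of degree 16 and 25 of degree 18. They lie
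in spaces of dimensions 36 and 50.
\end{proof}

\begin{lemma}
The invariant $E=((u,q)_1,l^9)_{18}$ of degree $22$ is not in $J_{22}$.
\end{lemma}
\begin{proof}
Take $a_1=a_9=1$, $a_6=t$, and all other $a_i$ zero. Then $l=2y^2$,
$u=-2x^{14}+\cdots$ and $q=-30t\,x^5y+\cdots$, with $q_0=0$. So $E\doteq t$ by
\eqref{eval}. By \eqref{isobaric}, a homogeneous invariant that is nonzero at
$t=0$ has degree divisible by 16. As $I_6=0$, both factors of a nonzero product
in $J_{22}$ vanish at $t=0$. Hence all elements of $J_{22}$ become divisible
by $t^2$.
\end{proof}

The invariant $B$ in the next lemma is the $B_{20}$ of \cite{BP}.

\begin{lemma}
The invariants $B=(q,h^3)_6$ and $B'=((q,k)_2,lh^2)_6$ of degree $20$ are
linearly independent modulo $J_{20}$.
\end{lemma}
\begin{proof}
Take $a_0=a_7=1$, $a_2=b$, $a_9=c$, $a_4=d$, and all other $a_i$ zero. Give
$b,c,d$ the weights $1,1,2$. By \eqref{isobaric} every term of an invariant of
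degree $m$ has weight $\equiv m/2\pmod 7$. For $m=4,8,10,12,16$ the weights are
therefore at least $2,4,5,6,1$, respectively. From now on we discard all terms
of weight at least 4. This kills $I_8I_{12}$ and $I_{10}I_{10}$, so that
$J_{20}$ lies in the ideal generated by $I_4$. We find
\begin{align*}
l/2&=(20b+c)xy,\\
q/2&=15bd\,x^6+3x^5y+(c-30b)x^3y^3+3(bc+9d)xy^5,
\end{align*}
and hence
$$j_4\doteq(20b+c)^2,\qquad A_4\doteq900b^2+c^2+540d .$$
In particular $j_4$ and $A_4$ span $I_4$, and it suffices to show that $B$ and
$B'$ are independent modulo these two polynomials.

By \eqref{six} we have $r=6xy(\rho x-3y)$ with $\rho=18bd-cd-3b^2c$. Since
$\rho^2$ is discarded, $r\doteq x(y-\rho x/6)^2$ and $h\doteq(y-\rho x/6)^2$.
Now \eqref{eval} gives
$$B\doteq q(1,\rho/6)=48bd-cd-3b^2c .$$
Next, $lh^2\doteq(20b+c)xy^5$, so for $B'$ we need the coefficient of $x^5y$ in
$(q,k)_2$, up to weight 2. As $(x^5y,x^2y^2)_2=0$, it comes only from the term
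$x^3y^3$ of $q$ and the term $x^4$ of $k$. By \eqref{sextic} we get
$$B'\doteq(20b+c)(c-30b)^2 .$$
The relation $A_4=0$ eliminates $d$, and $B'$ is nonzero in
$\C[b,c]/((20b+c)^2)$. If we also put $c=-20b$, then $d=-65b^2/27$, so that
$B'$ vanishes, while the expression for $B$ becomes $-2800b^3/27\ne0$. This
proves the independence.
\end{proof}

\section{A partial system of parameters}\label{boundsec}

\begin{theorem}\label{params}
(i) The ring $I$ contains a homogeneous regular sequence with degrees
$4$, $4$, $8$, $8$, $8$, $12$.

(ii) A nonic on which $I_m$ vanishes for $0<m\le16$ is a nullform.
\end{theorem}

Part (ii) is also a consequence of Dixmier's theorem \cite{Di}. Both parts are
proved in \S\ref{theproof}. First we deduce the degree bound.

\begin{proof}[Proof of Proposition~\ref{bound}]
Let $R$ be the quotient of $I$ by the sequence in (i). It is a Gorenstein ring
of dimension 1. By \eqref{Pbar} we have $R_a=0$ for $0<a<8$ and $\dim R_8=2$.

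Suppose that $d_m\ne0$ for some $m\ge40$. Choose a homogeneous non-zero-divisor
$z\in R$ of degree $e>m$. Then $A=R/zR$ is an Artinian Gorenstein ring with top
degree
$$N=-10+(4+4+8+8+8+12)+e=34+e,$$
so that all pairings $A_i\times A_{N-i}\to A_N\simeq\C$ are perfect. The
products $A_aA_{m-a}$ with $0<a<m$ span a subspace of codimension $d_m$ in
$A_m$. Hence they are all killed by some nonzero $w\in A_{N-m}$. For $0<a<m$
the space $wA_a$ is then orthogonal to $A_{m-a}$, and so is zero. Lift $w$ to
$R_{N-m}$ and put $\varphi=w/z\in R[z^{-1}]$. We have shown that
$$\varphi\ne0,\qquad \varphi R_a\subseteq R_{a+34-m}\quad\text{for }0<a<m .$$

By (ii), a power of $z$ lies in the ideal generated by the $R_a$ with
$0<a\le16$. So one of these spaces contains an element $g$ with
$\varphi g\ne0$. The element $\varphi g$ of $R$ has degree at most
$50-m\le10$. On the other hand, $\varphi$ maps $R_8$ into $R_{42-m}$, which has
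dimension at most 1. So $\varphi v=0$ for some nonzero $v\in R_8$, and
\begin{equation}\label{zerodiv}
(\varphi g)\,v=0 .
\end{equation}
Thus $\varphi g$ is not a constant. Its degree is therefore 8 or 10, and
$m\le42$.

Finally let $d_{16}=21$ and $d_{18}=25$. By Lemma~\ref{count} the ring $\bar I$
agrees with a polynomial ring in degrees at most 18. The four parameters of
degrees 8 and 12 can be taken among the variables, so the same holds for $R$.
This contradicts \eqref{zerodiv}, which is an equation in degree 16 or 18.
\end{proof}

\section{Zeros of the invariants of small degree}\label{zeros}

Let $X=\Proj I$, a projective variety of dimension 6. Every nonic that is not a
nullform defines a point of $X$, every point arises in this way, and equivalent
forms define the same point. We write $\vv(S)$ for the zero set in $X$ of a set
$S$ of homogeneous invariants. Four forms will play a special role:
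$$F_1=x^9+x^4y^5,\quad F_2=x^8y+y^9,\quad F_3=x^7y^2+y^9,\quad
F_4=x^8y+x^3y^6 .$$
Diagonal substitutions change the two coefficients of each of them into
arbitrary nonzero numbers. By a {\em translation} we mean a substitution
$x\mapsto x+\tau y$. Besides $j_4$ and $A_4$ we use the following invariants of
degrees 8 and 12:
\begin{alignat*}{2}
j_8&=(k,k)_4,&\qquad j_{12}&=((k,k)_2,k)_4,\\
K_8&=(q,l^3)_6,& K_{12}&=((q,q)_2,l^4)_8,\\
L_8&=(k,l^2)_4,& L_{12}&=(s,l^5)_{10},\\
M_8&=((q,k)_4,l)_2.
\end{alignat*}

The equations for a form with prescribed $l$ and $q$ are quadratic. The first
lemma, a syzygy of classical type, shows that they imply linear ones.

\begin{lemma}\label{rec}
Suppose that $l=\lambda y^2$ and
$q=\alpha x^5y+\beta x^2y^4+\gamma xy^5+\delta y^6$. Put
$\eps_n=n(n-5)\beta+(14\beta+18\lambda)/5$. Then for $0\le n\le7$
\begin{equation}\tag{$E_n$}
(7-n)(n-4)\alpha a_{n+3}+\eps_na_n+n(3-n)\gamma a_{n-1}
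+n(n-1)\delta a_{n-2}=0 .
\end{equation}
\end{lemma}
\begin{proof}
From the definition of the transvectant, the coefficient of
$\binom7n x^{7-n}y^n$ in $(f,y^2)_2$ is $a_n$. In $42(f,g)_4$, for
$g=x^5y$, $x^2y^4$, $xy^5$, $y^6$, it is respectively
$$(7-n)(n-4)a_{n+3},\quad \bigl(n(n-5)+\tfrac{14}5\bigr)a_n,\quad
n(3-n)a_{n-1},\quad n(n-1)a_{n-2}.$$
By the Cayley-Sylvester formula the covariants of degree 3 and order 7 form a
space of dimension $13-12=1$. So $42(f,q)_4=\kappa(f,l)_2$ for all $f$, with a
constant $\kappa$. The form with $a_5=1$ and all other $a_i$ zero has $l=70y^2$
and $q=-90x^2y^4$, which gives $\kappa=-18/5$.
\end{proof}

\begin{lemma}\label{jointnull}
If $f$ is not a nullform and $y^2\mid l$, $y^4\mid q$, $y\mid s$, then $f$ is
equivalent to $F_1$ or $F_2$. In particular $l\ne0$.
\end{lemma}
\begin{proof}
The hypotheses are preserved by translations and by scaling $f$.

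\medskip\noindent
Case 1: $a_0\ne0$. We may take $a_0=1$, $a_1=0$. Put $b=a_2$, $c=a_3$, $e=a_5$.
From $s(1,0)=q_0=q_1=0$ we get
$$a_4=-3b^2,\qquad a_6=45b^3+10c^2,\qquad a_7=-15b^2c-9be,$$
and $l_0=l_1=0$ determines $a_8$ and $a_9$. The equations $3l_0=q_2$ and
$l_1=q_3$ become
$$24b^4+4bc^2-ce=0,\qquad 16b^3c+3c^3+2b^2e=0 .$$
Adding $2b^2$ times the first to $c$ times the second gives
$3(c^2+4b^3)^2=0$. So $b=-\tau^2$ and $c=-2\tau^3$ for some $\tau$. If
$\tau\ne0$, then $e$, and hence $f$, is determined by $\tau$. But the nullform
$(x+\tau y)^8(x-8\tau y)$ has $l=q=s=0$ and $a_n=(1-n)\tau^n$, so $f$ would be
this form. Therefore $\tau=0$, only $a_0$ and $a_5$ are nonzero, and we have
$F_1$.

\medskip\noindent
Case 2: $a_0=0$, $a_1\ne0$. We may take $a_1=1$, $a_2=0$. From
$s(1,0)=q_0=q_1=0$ we get $a_3=a_5=a_6=0$. Then $l_0=q_2=0$ reads
$8a_7=35a_4^2$ and $a_7=-5a_4^2$, so that $a_4=a_7=0$. Now $l_1=0$ gives
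$a_8=0$, and we have $F_2$.

\medskip\noindent
Case 3: $a_0=a_1=0$. From $s(1,0)=q_0=l_0=0$ we get $a_2=a_3=a_4=0$, so $f$ is
a nullform.

\medskip\noindent
Both $F_1$ and $F_2$ have $l_2\ne0$.
\end{proof}

The next lemma takes the place of the Gr\"obner basis calculation in
\cite[Lemma 5.4]{BP}.

\begin{lemma}\label{lzero}
If $f$ is not a nullform, $l=0$ and $A_4=j_8=j_{12}=0$, then $f$ is equivalent
to $F_3$ or $F_4$.
\end{lemma}
\begin{proof}
The invariants of even degree of a sextic $q$ are generated by four invariants
of degrees 2, 4, 6, 10, and for the first three one can take $A_4$, $j_8$,
$j_{12}$ (see \cite{Cl,GrYo}). These three vanish on $x^5y+y^6$, since by the
analogue of \eqref{isobaric} only degrees divisible by 5 can be nonzero there.
This sextic has distinct roots, so it is determined up to equivalence by its
invariants. Hence either $q$ is equivalent to it, or $q$ is a nullform.
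Moreover $q\ne0$, as one sees by choosing coordinates with $y\mid s$ and
applying Lemma~\ref{jointnull}.

\medskip\noindent
Case 1: $q=\beta x^2y^4+\gamma xy^5+\delta y^6$. Let $n$ be minimal with
$a_n\ne0$, so that $n\le4$. Equation $(E_n)$ gives
$(n(n-5)+\frac{14}5)\beta=0$, so $\beta=0$. If also $\gamma=0$, then
$(E_{n+2})$ gives $\delta=0$, which is impossible. So $\gamma\ne0$, and after a
translation $\delta=0$. Now Lemma~\ref{rec} says that
$a_0=a_1=a_3=a_4=a_5=a_6=0$. Hence $a_2\ne0$, and $l_1=l_2=0$ gives
$a_7=a_8=0$. We have $F_3$.

\medskip\noindent
Case 2: $q=\alpha x^5y+\delta y^6$ with $\alpha\delta\ne0$. The equations
$(E_0)$, $(E_1)$, $(E_4)$, $(E_7)$ give $a_3=a_4=a_2=a_5=0$. Then $(E_2)$,
$(E_5)$, $(E_6)$ give $a_0=a_8=a_9=0$. Hence $a_1\ne0$, and $l_0=0$ gives
$a_7=0$. We have $F_4$.
\end{proof}

\begin{lemma}\label{normal}
Suppose that $l=\lambda y^2\ne0$ and $A_4=K_8=L_8=0$.
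\begin{itemize}
\item[(i)] If $K_{12}=0$, then $y^4\mid q$.
\item[(ii)] If $K_{12}\ne0$ and $M_8=0$, then after a translation
$q=\alpha x^5y+\beta x^2y^4$ with $\alpha\ne0$.
\end{itemize}
\end{lemma}
\begin{proof}
We use \eqref{eval} and \eqref{sextic}. From $K_8=L_8=0$ we get $b_0=0$ and
$3b_2^2=4b_1b_3$, and then $K_{12}=-2\lambda^4b_1^2$. If $b_1=0$, then $b_2=0$,
and $A_4=0$ gives $b_3=0$. If $b_1\ne0$, a translation makes $b_2=0$. Then
$b_3=0$, and $A_4=0$ gives $b_5=0$. Now
$$k=-12b_1b_4x^3y+4b_1b_6xy^3+6b_4^2y^4$$
and $M_8=-4\lambda b_1^2b_6$, so that $b_6=0$.
\end{proof}

\begin{lemma}\label{curve}
The forms with $l=\lambda y^2$ and $q=\alpha x^5y+\beta x^2y^4$, where
$\lambda\alpha\ne0$, define a subset of $X$ of dimension at most $1$.
\end{lemma}
\begin{proof}
The substitution $(x,y)\mapsto(\xi x,\eta y)$ in $f$ multiplies $\alpha$ by
$\xi^{11}\eta^7$ and $\lambda$ by $\xi^8\eta^{10}$. So we may take
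$\alpha=\lambda=1$. Then each of $\eps_0,\eps_1,\eps_3,\eps_7$ vanishes for one
value of $\beta$, and these four values are distinct.

Fix $\beta$, and let $W$ be the solution space of the linear equations
$(E_0),\ldots,(E_7)$. Five of these express $a_3,a_6,a_9$ as multiples of $a_0$,
and $a_5,a_8$ as multiples of $a_2$. Since $\eps_4=\eps_1$, the other three are
$$18a_4=\eps_1a_1,\qquad \eps_1a_4=0,\qquad \eps_7a_7=0 .$$
So $\dim W=2$ if $\eps_1\eps_7\ne0$, and $\dim W=3$ otherwise. Our forms also lie
on the quadric $q_3-l_1=0$. If $\eps_0\eps_3\ne0$, this quadric does not contain
$W$: the element of $W$ with $a_0=1$ and $a_1=a_2=a_7=0$ has
$q_3-l_1=90a_3a_6\ne0$.

Up to scalars, then, the forms with a given $\beta$ make up a set of dimension at
most 1 for each of the four special values, and a finite set for every other
value.
\end{proof}

\subsection{Proof of Theorem \ref{params}}\label{theproof}

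First we show that
\begin{equation}\label{four}
\vv(j_4,A_4,\ j_8,K_8,L_8,\ j_{12},K_{12},L_{12})\subseteq\{F_1,F_2,F_3,F_4\}.
\end{equation}
For forms with $l=0$ this is Lemma~\ref{lzero}. If $l\ne0$, then $j_4=0$ allows
us to take $l=\lambda y^2$. Now $y^4\mid q$ by Lemma~\ref{normal}(i), and
$y\mid s$ because $L_{12}=0$. So Lemma~\ref{jointnull} applies.

\medskip\noindent
(i). Put $Y=\vv(I_4)$ and $Z=\vv(I_4,I_8)$. All components of $Y$ have
dimension~4. We claim that $\dim Z\le1$. The part of $Z$ where $K_{12}\ne0$ has
dimension at most 1 by Lemmas~\ref{normal}(ii) and~\ref{curve}. At a point of
$Z\cap\vv(K_{12})$ either $l=0$, and then $L_{12}=0$, or $q$ is a nullform, and
then $j_{12}=0$. So on this closed set $j_{12}+L_{12}$ vanishes only where both
terms do, and by \eqref{four} this happens at finitely many points. Hence
$Z\cap\vv(K_{12})$ also has dimension at most 1.

By \eqref{four}, the space $I_{12}$ does not vanish identically on any curve in
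$Z$. Nor does it vanish on a component of $Y$, for then the three equations
$j_8=K_8=L_8=0$ would cut this component down to a finite set. A complex vector
space is not a finite union of proper subspaces. So there is a
$\theta\in I_{12}$ such that $Y\cap\vv(\theta)$ has dimension 3 and meets $Z$ in
a finite set.

Now $I_8$ vanishes identically on no subvariety of $Y\cap\vv(\theta)$ of positive
dimension. Therefore three successive general elements of $I_8$ lower the
dimension to 2, 1 and 0. Together with $\theta$ and a basis of $I_4$ they give six
invariants whose zero set has codimension 6. As $I$ is Cohen-Macaulay, these form
a regular sequence.

\medskip\noindent
(ii). By \eqref{four} it suffices to give, for each $F_i$, an invariant of
positive degree at most 16 that is nonzero there. Scale the two nonzero $a_j$ to
1, and use \eqref{eval} and \eqref{six}:

\begin{center}\begin{tabular}{cllc}
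form & covariants & nonzero invariant & degree\\
\hline
$F_1$ & $q=-90x^2y^4$, \ $r=-90y^3$ & $(f,r^3)_9$ & 10\\
$F_2$ & $l=2y^2$, \ $u(1,0)=-2$ & $(u,l^7)_{14}$ & 16\\
$F_3$ & $q=6xy^5$, \ $r=-18x^2y$ & $(q,r\cdot(r,h)_1)_6$ & 14\\
$F_4$ & $q=-30x^5y-20y^6$, \ $r=30x^2y$ & $(f,r^3)_9$ & 10
\end{tabular}\end{center}

\noindent
In the third row $h\doteq x^2$ and $(r,h)_1\doteq x^3$, so that the invariant is
a nonzero multiple of $(xy^5,x^5y)_6\ne0$. \qed

\end{document}
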